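# Classification and characters of the irreducible quasifinite modules over equivariant map Virasoro algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savage classified the irreducible quasifinite modules over Vir ⊗ A, for A a finitely generated commutative algebra, in terms of generalized evaluation modules whose weight multiplicities were left undetermined. We extend the classification to every commutative unital A, and to the equivariant algebras (Vir ⊗ A)^Γ for every finite group Γ fixing L₀. We then compute the character of every module in the classification. The main tool is a reduction theorem for simple highest weight modules over any ℤ-graded Lie algebra with finite-dimensional components and a nilpotent graded ideal.

## 1. Introduction

### 1.1. Setting

We work over ℂ. Fix k ≥ 1 and a commutative associative unital algebra $A=\bigoplus_{i\in\mathbb Z/k}A_i$. Write $A_n=A_{n\bmod k}$. Let $\mathcal V(A)\subset \mathrm{Vir}\otimes A$ be spanned by $L_n(a)=L_n\otimes a$ for $a\in A_n$ and $C(a)=C\otimes a$ for $a\in A_0$. The elements $C(a)$ are central, and
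$$[L_m(a),L_n(b)]=(m-n)L_{m+n}(ab)+\delta_{m,-n}\tfrac{m^3-m}{12}\,C(ab).$$
We write $L_n=L_n(1)$ for $n\in k\mathbb Z$. A graded ideal $J\subset A$ gives an ideal $\mathcal V(J)$ of $\mathcal V(A)$.

For k = 1 this is the map Virasoro algebra Vir ⊗ A of [S], where $d_n=-L_n$.

Suppose that a finite group Γ acts on Vir and on a commutative unital algebra $\tilde A$, and that it fixes $L_0$. The last condition is what makes $L_0$-weight spaces available. Then $\gamma L_n=\chi(\gamma)^nL_n$ for a character χ of some order k. Hence $(\mathrm{Vir}\otimes\tilde A)^\Gamma=\mathcal V(A)$, where $A_n$ is the $\chi^{-n}$-eigenspace of $\tilde A$.

A module V is *quasifinite* if it is the direct sum of finite-dimensional $L_0$-eigenspaces $V_\nu$. It is *bounded* if their dimensions are bounded.

For $h,c\in A_0^*$, let $V(h,c)$ be the simple highest weight module. It is generated by a vector v with $L_n(a)v=0$ for $n>0$, $L_0(a)v=h(a)v$ and $C(a)v=c(a)v$. Put
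$$\operatorname{ch}V(h,c)=\sum_{n\ge0}\dim V(h,c)_{h(1)+n}\,q^n,\qquad \lambda_n=2h+\tfrac{n^2-1}{12}\,c\in A_0^* .$$
Let $J(h,c)$ be the graded ideal with components $\{a\in A_i: h(aA_{-i})=c(aA_{-i})=0\}$.

For $e\mid k$, let $F_e=\mathbb C[u]/(u^{k/e}-1)$ with $\deg u=e$. Then $\mathcal V(F_e)$ is isomorphic to $\mathrm{Vir}_e=\operatorname{span}\{L_{en},C\}$. This is a Virasoro algebra with standard generators
$$\tfrac1eL_{en}+\delta_{n,0}\tfrac{e^2-1}{24e}C\quad\text{and}\quad eC.\tag{1}$$
A *point* of A is a graded ideal 𝔪 with $A/\mathfrak m\cong F_e$ for some e.

Call a graded algebra B *graded-local* if $B_0$ is the direct sum of ℂ1 and a nilpotent ideal. Its non-invertible homogeneous elements then span a nilpotent ideal which is a point (Lemma 2.1). We call this ideal the *radical*.

### 1.2. Previous results

**Classification.** The case A = ℂ is due to Mathieu [M], and the case $A=\mathbb C[t^{\pm1}]$ to Guo, Lü and Zhao [GLZ]. Savage [S] treated k = 1 with A finitely generated, and asked for an equivariant version.

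Cai, Lü and Wang [CLW] extended Savage's theorem to untwisted map superalgebras with additional currents and Noetherian coefficients. Other related classifications concern loop extended Witt algebras [SCPR], twisted affine-Virasoro superalgebras [LYZ], and the loop mirror Heisenberg–Virasoro algebra [CDS].

**Characters.** For Vir the characters are due to Feigin and Fuchs [FF]; see also [IK]. For $A=\mathbb C[t]/(t^2)$, which gives the algebra W(2,2), they follow from the work of Radobolja [R], completed by Jiang, Liu, Pei and Zhao [JLPZ].

For $A=\mathbb C[t]/(t^D)$, Wilson [W] determined when the Verma module is simple. He also found the simple characters for truncated current algebras of Lie algebras with one-dimensional Cartan subalgebra, which here corresponds to c = 0.

### 1.3. New results

**Theorem A.** *Let A be any ℤ/k-graded commutative unital algebra. The simple quasifinite $\mathcal V(A)$-modules are exactly the following.*

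- *(a) The modules of the intermediate series over $\mathcal V(A/\mathfrak m)\cong\mathrm{Vir}$, where 𝔪 is a point of A.*
- *(b) The modules $V(h,c)$ with $\dim A/J(h,c)<\infty$.*
- *(c) The lowest weight analogues of the modules in (b).*

*The trivial module occurs in both (b) and (c), and there are no other repetitions. In (b), the algebra $A/J(h,c)$ is a product $B^1\times\dots\times B^t$ of finite-dimensional graded-local algebras, and*
$$V(h,c)\cong\bigotimes_s V(h^s,c^s).$$
*Here $h^s,c^s$ are the restrictions of h, c to $B^s_0$, and $J(h^s,c^s)=0$.*

The multiplicities in (a) are 0 or 1, and (c) is symmetric to (b). The next theorem therefore determines all remaining characters.

**Theorem B.** *Let B be finite-dimensional and graded-local, with radical 𝔪 and $B/\mathfrak m\cong F_e$. Let $h,c\in B_0^*$ satisfy $J(h,c)=0$.*

*If 𝔪 = 0, then $V(h,c)$ is a simple Virasoro module via (1), with character given by [FF]. If 𝔪 ≠ 0, there is at most one $p\in e\mathbb Z_{>0}$ with $\lambda_p(\mathfrak m_0)=0$, and the following hold.*

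*(i) If there is no such p, let $\rho_n$ be the rank of the pairing $B_n\times B_{-n}\to\mathbb C$, $(a,b)\mapsto\lambda_n(ab)$. Then*
$$\operatorname{ch}V(h,c)=\prod_{n\ge1}(1-q^n)^{-\rho_n}.$$

*(ii) If there is such a p, define $r\in\mathbb C$ by*
$$\lambda_p(1)=(1-r)p+\frac1{2p}\sum_{j=1}^{p-1}(p+j)(2p-j)\dim B_j.\tag{2}$$
*Then*
$$\operatorname{ch}V(h,c)=\prod_{n\ge1,\ n\ne p}(1-q^n)^{-\dim B_n}\times\begin{cases}\dfrac{1-q^{rp}}{1-q^p}&\text{if } r\in\mathbb Z_{>0},\\[2mm] \dfrac1{1-q^p}&\text{otherwise.}\end{cases}$$

Savage's main theorem is the case of Theorem A with k = 1 and A finitely generated. To my knowledge, the general form of Theorem A is new. So is Theorem B outside the cases listed in §1.2, already for $\mathrm{Vir}\otimes\mathbb C[t]/(t^3)$ and for the loop-Virasoro algebra.

**Examples (k = 1).**

1. With $D=\dim B$, condition (2) reads
$$h(1)=-\frac{p^2-1}{24}c(1)+\frac{D(p-1)(13p+1)}{24}+\frac{(1-r)p}{2}.$$
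For D = 2 this is the known condition for a subsingular vector over W(2,2).

2. Let $B=\mathbb C[t]/(t^D)$ and $J(h,c)=0$. Suppose that for some p the largest j with $\lambda_p(t^j)\neq0$ satisfies $1\le j\le D-2$. Then the character is $(1-q^p)^{D-1-j}\prod_n(1-q^n)^{-D}$.

3. Let $B=\mathbb C[x,y]/(x,y)^2$, with $h|_{\mathfrak m}$ and $c|_{\mathfrak m}$ linearly independent. Then the character is $\prod_n(1-q^n)^{-2}$, although dim B = 3 and $J(h,c)=0$.

## 2. Preliminaries

The *modules of the intermediate series* are the nontrivial simple subquotients of the Vir-modules with basis $v_j$ ($j\in\alpha+\mathbb Z$), $C=0$ and $L_nv_j=(j+\beta n)v_{j-n}$. Every nonzero element of $\alpha+\mathbb Z$ is a weight of such a module.

We use two published results on Vir.

- **(V1)** A simple quasifinite module is a highest weight module, a lowest weight module, or a module of the intermediate series [M, Theorem 1].
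- **(V2)** Nontrivial simple highest or lowest weight modules are not bounded [MP, Corollary III.3].

Call a vector *smooth* if $L_n$ kills it for all large n. We also need the following consequence.

- **(V3)** In a nontrivial simple highest weight module, the generator v satisfies $L_{-n}v\ne0$ for all $n\geq 2$. A simple quasifinite module consisting of smooth vectors is a highest weight module.

Indeed, if $L_{-n}v=0$, then applying $L_1$ repeatedly gives $L_{-2}v=L_{-1}v=0$, so the module is trivial. By symmetry, a nontrivial simple lowest weight module is not smooth. The formula above shows that a module of the intermediate series is not smooth. Now apply (V1).

We apply these facts to $\mathrm{Vir}_k\subset\mathcal V(A)$ through (1). Central elements act by scalars on simple quasifinite modules, so (1) does not change the weight spaces.

We use the following elementary facts without further comment.

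- Every weight of a weight module occurs in a simple subquotient.
- If an ideal kills a nonzero vector of a simple module, it kills the whole module.
- The map $L_n(a)\mapsto-L_{-n}(a)$, $C(a)\mapsto -C(a)$ reverses the grading of A and exchanges highest and lowest weight modules.

For $a,b\in A_0$, the bracket gives
$$L_0(ab),\ C(ab)\in\operatorname{span}\{[L_n(a),L_{-n}(b)]: n=k,2k\}.\tag{3}$$
It follows that $L_0$ generates $\mathcal V(A)$ as an ideal.

**Lemma 2.1.** *In a graded-local algebra B, the non-invertible homogeneous elements span a nilpotent graded ideal 𝔪, and $B/\mathfrak m\cong F_e$ for some $e\mid k$. If $A_0$ has a nilpotent ideal of finite codimension, then A is a finite product of graded-local algebras.*

*Proof.* Let $\mathfrak m_0$ be the maximal ideal of $B_0$. The non-units of $B_i$ form the subspace $\mathfrak m_i=\{a: aB_{-i}\subset\mathfrak m_0\}$, and these subspaces form a graded ideal.

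Among any k homogeneous elements, some nonempty subproduct has degree 0. Hence $\mathfrak m^k\subset\mathfrak m_0B$, and 𝔪 is nilpotent.

In $B/\mathfrak m$ the degree zero part is ℂ and nonzero homogeneous elements are units. So the components have dimension at most 1, and the degrees that occur form a subgroup. This gives $B/\mathfrak m\cong F_e$.

The last assertion follows by lifting idempotents in $A_0$. ∎

## 3. Proof of Theorem A

Let V be a simple quasifinite $\mathcal V(A)$-module. Its weights lie in one coset $\mu+\mathbb Z$.

### 3.1. Unbounded modules

The kernel count below is standard; compare [S, CLW]. We apply it to one element of A at a time, which avoids finite generation.

**Proposition 3.1.** *If V is not bounded, it is a highest or lowest weight module.*

*Proof.* By symmetry, assume that $\dim V_{\mu+n}$ is unbounded as $n\to+\infty$. For $a\in A_i$ with $0\le i<k$, put
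$$S_a=\{v\in V: L_mv=L_{m+i}(a)v=0\text{ for all large }m\in k\mathbb Z\},\qquad S=S_1 .$$
These are $\mathrm{Vir}_k$-submodules, and $S_a\subset S$.

Let $n\in k\mathbb Z_{>0}$. The Lie algebra generated by $L_n$ and $L_{n+k}$ contains $L_m$ for all large $m\in k\mathbb Z$. So a vector killed by $L_n$, $L_{n+k}$ and $L_{n+i}(a)$ lies in $S_a$. Applying this to $V_{\mu+n+j}$ with $0\le j<k$ gives
$$\dim V_\nu/(S_a)_\nu\le 3\max_{|t|\le k}\dim V_{\mu+t}\qquad(\nu\in\mu+k+\mathbb Z_{\ge0}).\tag{4}$$
In particular $S_\nu\ne0$ for infinitely many ν.

By (V3), all simple subquotients of S are highest weight modules. We claim that the weights of S are bounded below in $\mu+\mathbb Z$.

Otherwise they are unbounded below in some class $\mu'+k\mathbb Z$. Then S has infinitely many pairwise non-isomorphic nontrivial simple subquotients whose generators have weights in $\mu'-2k-k\mathbb Z_{\ge0}$. By (V3), each has μ′ as a weight. A simple weight module is determined by any nonzero weight space, viewed as a simple module over the centralizer of $L_0$ in the enveloping algebra. So the finite-dimensional space $S_{\mu'}$ would have infinitely many composition factors. This proves the claim.

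By the claim and (4), $S/S_a$ is bounded. By (V2), its simple subquotients are trivial. Hence $S_\nu\subset S_a$ for all $\nu\ne0$ and all homogeneous a, and so $T=\bigcap_aS_a$ is nonzero.

For large m we have
$$L_m(a)L_j(b)v=L_j(b)L_m(a)v+(m-j)L_{m+j}(ab)v .$$
Thus T is a $\mathcal V(A)$-submodule, and $V=T=S$. So V has a least weight. The commuting operators $L_0(a)$ and $C(a)$ have a common eigenvector of that weight. Therefore $V\cong V(h,c)$ for some h, c. ∎

### 3.2. Bounded modules

In this subsection $\dim V_\nu\le d$ for all ν.

**Lemma 3.2.** *If J is a finite-dimensional graded ideal with $J^2=0$, then $\mathcal V(J)V=0$.*

*Proof.* Let $R\subset\operatorname{End}V$ be the unital algebra generated by $\mathcal V(J)$. It is commutative and ℤ-graded, and $\mathcal V(A)$ acts on it by derivations.

For $z\in R_0$, the map $(\operatorname{ad}z)^2$ kills the image of $\mathcal V(A)$. So the generalized eigenspaces of z are submodules. Hence $(z-\zeta)^d=0$ for some scalar ζ.

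Let Q be a minimal prime of R. It is stable under every derivation δ. Indeed, the kernel of the homomorphism
$$R\to (R/Q)[[s]],\qquad f\mapsto\sum_n\delta^n(f)s^n/n!,$$
is a δ-stable prime contained in Q. In particular Q is stable under $\operatorname{ad}L_0$, so it is graded. Thus $\bar R=R/Q$ is a graded domain with $\bar R_0=\mathbb C$.

We claim that $\mathcal V(J)$ maps to zero in $\bar R$. Fix $a\in J_i$, and let $x_n$ be the image of $L_n(a)$ for $n\equiv i \pmod k$. It suffices to show that $x_n=0$ for all $n>0$, or for all $n<0$. Brackets with $\mathrm{Vir}_k$ and (3) then give the rest.

If neither holds, $\bar R$ has nonzero elements of positive and of negative degree. Each nonzero homogeneous element then has a nonzero multiple in $\bar R_0$, so it is a unit. Hence $\bar R=\mathbb C[t^{\pm1}]$ with t homogeneous.

A derivation of $\bar R$ is determined by its value on t. So there are $\beta_\pm\in\bar R_{\pm k}$ with $[L_{\pm k},f]=(\deg f)\beta_\pm f$ for all homogeneous f. The relation $[\operatorname{ad}L_k,\operatorname{ad}L_{-k}]=2k\operatorname{ad}L_0$ gives $\beta_+\beta_-=1$. Computing in two ways, we get for $n>0$
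$$n(n+k)\,x_n=[L_{-k},[L_k,x_n]]=(n-k)(n+2k)\,x_n .$$
So $2k^2x_n=0$ for all $n>0$, a contradiction. This proves the claim.

Every element of $\mathcal V(J)$ therefore maps into all minimal primes, and so acts nilpotently. In particular $C(J_0)$ acts by zero.

We finish as in [S, §4]. Fix $a\in J_i$ with $0\le i<k$. Let X be the span of the operators $L_n(a)$, $n\equiv i$, and let $x=L_i(a)$. Then
$$[\mathrm{Vir}_k,X]\subset X,\qquad X=\mathbb Cx+[\mathrm{Vir}_k,x].$$
Choose N with $x^N=0$. If $x^{N-j}X^j=0$ with $j<N$, bracketing with $\mathrm{Vir}_k$ gives $x^{N-j-1}X^{j+1}=0$. By induction $X^N=0$.

The image of $\mathcal V(J)$ is a finite sum of such commuting spaces X, so some power of it vanishes. Thus $\mathcal V(J)$ kills a nonzero vector, and hence kills V. ∎

**Proposition 3.3.** *If V is bounded and nontrivial, it is of type (a).*

*Proof.* **Step 1: reduction to a product of graded-local algebras.** This step adapts [GLZ, S]. Choose μ with $V_\mu\ne0$. For $n\ne0$ put
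$$I_n=\{a\in A_n:L_n(a)V_\mu=0\}.$$
This space has codimension at most $d^2$ in $A_n$. It is an $A_0$-submodule, because $[L_0(b),L_n(a)]=-nL_n(ab)$.

Let $I\subset A_0$ be the annihilator of $\bigoplus_{0<|n|\le2k}A_n/I_n$. It has finite codimension and lies in $I_k\cap I_{-k}$. Bracketing with $L_{\pm k}(I)$ gives $I\cdot I_{\pm n}\subset I_{\pm(n+k)}$ for $n>k$.

By induction, each $A_n/I_n$ is killed by a power of I. By the dimension bound, it is killed by $I^{d^2}$. Together with (3), this shows that the ideal $\mathcal V(I^{2d^2}A)$ kills $V_\mu$, and hence V. By Lemma 2.1, we may assume that A is a finite product of graded-local algebras.

**Step 2: only one factor acts.** This also follows [S]. Suppose that $A=A'\times A''$ and that both $\mathcal V(A')$ and $\mathcal V(A'')$ act nontrivially. Write $L_0=L_0'+L_0''$ accordingly. These two operators have a common eigenvector, which generates V. So V is the sum of their joint eigenspaces $V_{\alpha,\beta}$.

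Since $L_0'$ generates $\mathcal V(A')$ as an ideal, it has an eigenvalue $\alpha\ne0$. The corresponding eigenspace is a $\mathcal V(A'')$-module. If $L_0''$ killed it, then $\mathcal V(A'')$ would kill it, and hence would kill V. So $V_{\alpha,\beta}\ne0$ for some $\beta\ne0$.

Apply (V1) and (V2) to the two copies of $\mathrm{Vir}_k$ in turn. We obtain $V_{\alpha+n,\beta-n}\ne0$ for all $n\in k\mathbb Z$ with $n\ne-\alpha,\beta$. Then $V_{\alpha+\beta}$ is infinite-dimensional, a contradiction.

**Step 3: the radical acts by zero.** We may now assume that A is graded-local with radical 𝔪. Take t minimal with $\mathcal V(\mathfrak m^t)V=0$, and replace A by $A/\mathfrak m^t$.

Suppose $t\ge2$. For homogeneous $a\in\mathfrak m^{t-1}$, the ideal Aa is finite-dimensional and has square zero. Lemma 3.2 then gives $\mathcal V(\mathfrak m^{t-1})V=0$, a contradiction.

So V is a module over $\mathcal V(A/\mathfrak m)\cong\mathrm{Vir}$. By (V1) and (V2), it belongs to the intermediate series. ∎

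### 3.3. End of the proof

Put $J=J(h,c)$. The simple highest weight $\mathcal V(A/J)$-module of highest weight (h,c) pulls back to $V(h,c)$. So $V(h,c)$ is quasifinite if $\dim A/J<\infty$.

Conversely, for $n>0$ we have $L_n(b)L_{-n}(a)v=n\lambda_n(ab)v$. The span of $\lambda_n$ and $\lambda_{n+k}$ contains h and c. So the map
$$a\mapsto\big(L_{-n}(a)v,\ L_{-n-k}(a)v\big)$$
on $A_{-n}$ has kernel contained in $J_{-n}$. Hence quasifiniteness implies $\dim A/J<\infty$.

Lemma 2.1 decomposes $A/J$ as a product of graded-local algebras $B^s$, and $J(h^s,c^s)=0$ by the definition of J. Each $V(h^s,c^s)$ has only scalar endomorphisms. So their tensor product is simple over $\bigoplus_s\mathcal V(B^s)$, and it has highest weight (h,c).

Finally, we check repetitions. A module in (a) determines 𝔪 through its annihilator, and its weights are unbounded in both directions. A module in (b) or (c) determines its highest or lowest weight. A module in both (b) and (c) is finite-dimensional, so $\mathrm{Vir}_k$ kills it and it is trivial. ∎

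## 4. A reduction theorem for characters

Let $\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g_n$ be a graded Lie algebra with $\dim\mathfrak g_n<\infty$. Write $\mathfrak g_\pm$ for its positive and negative parts.

An *admissible cocycle* is an alternating bilinear form ω that satisfies
$$\omega([x,y],z)=\omega(x,[y,z])+\omega(y,[z,x])\tag{5}$$
and $\omega(\mathfrak g_m,\mathfrak g_n)=0$ unless $m=-n\ne0$.

Let $U=U_\omega(\mathfrak g)$ be the algebra generated by 𝔤 with relations $xy-yx=[x,y]+\omega(x,y)$. By PBW,
$$U=U(\mathfrak g_-)\otimes U(\mathfrak g_0)\otimes U(\mathfrak g_+).$$
Let $\varepsilon:U\to\mathbb C$ be the product of the three augmentations. Put
$$V(\mathfrak g,\omega)=U/\{u:\varepsilon(Uu)=0\},\qquad V'(\mathfrak g,\omega)=U/\{u:\varepsilon(uU)=0\}.$$
The first is the unique simple graded left module generated by a degree zero vector v with $\mathfrak g_{\ge0}v=0$. The second is a right module generated by a vector v′ with $v'\mathfrak g_{\le0}=0$.

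By construction, $\langle v'a,bv\rangle=\varepsilon(ab)$ is a perfect pairing between the finite-dimensional spaces $V'_n$ and $V_{-n}$. Put $\operatorname{ch}V(\mathfrak g,\omega)=\sum_n\dim V_{-n}\,q^n$.

Let 𝔫 be a nilpotent graded ideal of 𝔤. Write ⊥ for orthogonals with respect to ω, and set
$$\mathfrak p=\mathfrak n^\perp,\qquad\mathfrak s=\mathfrak p/(\mathfrak p\cap\mathfrak n),\qquad\mathfrak r=\mathfrak n\cap\mathfrak g^\perp .$$
By (5), 𝔭 is a subalgebra and $[\mathfrak p,\mathfrak r]\subset\mathfrak r$. The form ω descends to 𝔰.

For $p>0$, $x\in\mathfrak p_p$ and $y\in\mathfrak p_{-p}$, put
$$\tau(x,y)=\frac12\sum_{j=1}^{p-1}\big(\operatorname{tr}_{\mathfrak g_j}-\operatorname{tr}_{\mathfrak s_j}-\operatorname{tr}_{\mathfrak r_j}\big)(\operatorname{ad}x\operatorname{ad}y).\tag{6}$$
If x or y lies in 𝔫, then $\operatorname{ad}x\operatorname{ad}y$ is nilpotent. So τ descends to $\mathfrak s_p\times\mathfrak s_{-p}$. Extend it to an alternating form on 𝔰 that vanishes on all other pairs of degrees.

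**Theorem C.** *The form τ is an admissible cocycle on 𝔰. With $m_n=\dim\mathfrak g_n-\dim\mathfrak s_n-\dim\mathfrak r_n$, we have*
$$\operatorname{ch}V(\mathfrak g,\omega)=\operatorname{ch}V(\mathfrak s,\omega+\tau)\cdot\prod_{n\ge1}(1-q^n)^{-m_n}.$$

This is a highest weight analogue of the Mackey–Duflo reduction to a stabilizer [D]. The double filtration in Step 1 is modelled on Iarrobino's symmetric decomposition of Gorenstein algebras [I]. The oscillator construction in Step 4 is standard; see [KR]. The key point is Step 3, which shows that the simple module stays simple under a contraction of 𝔤.

### Step 1. A contraction of 𝔤

For $i\ge1$ and $j\ge0$ put
$$\mathfrak n^0=\mathfrak g,\quad\mathfrak n^1=\mathfrak n,\quad\mathfrak n^{i+1}=[\mathfrak n,\mathfrak n^i],\qquad\mathfrak p^j=(\mathfrak n^{j+1})^\perp .$$
Then $[\mathfrak n^i,\mathfrak n^{i'}]\subset\mathfrak n^{i+i'}$. The $\mathfrak n^i$ decrease to 0, and the $\mathfrak p^j$ increase from 𝔭 to 𝔤.

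Two flags in a finite-dimensional space admit a common adapted basis. Applying this in each degree, we get graded subspaces $\mathfrak g^{i,j}$ ($i,j\ge0$) with
$$\mathfrak n^a=\bigoplus_{i\ge a,\ j\ge0}\mathfrak g^{i,j},\qquad\mathfrak p^b=\bigoplus_{i\ge0,\ j\le b}\mathfrak g^{i,j}.$$
We say that elements of $\mathfrak g^{i,j}$ have *type* (i,j) and *height* $w=j^2-i^2$.

Let x and y have types (i,j) and (i′,j′). By the definition of $\mathfrak p^j$,
$$\omega(x,y)\ne0\ \Longrightarrow\ i'\le j\ \text{ and }\ i\le j'.\tag{7}$$
In that case $w(x)+w(y)\ge0$, with equality exactly when $(i',j')=(j,i)$.

We also have
$$[x,y]\in\mathfrak n^{i+i'}\cap\mathfrak p^b,\qquad b=\max(j-i',\ j'-i,\ 0).\tag{8}$$
Indeed, for $z\in\mathfrak n^{b+1}$ we have $[y,z]\in\mathfrak n^{j+1}$ and $[z,x]\in\mathfrak n^{j'+1}$, so the right side of (5) vanishes.

By (8), every component of [x,y] has height at most
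$$b^2-(i+i')^2\le w(x)+w(y).$$
Equality here forces $ii'=jj'=0$. Suppose this holds and neither type is (0,0). After exchanging x and y if necessary, we have $i=j'=0$ and $j,i'>0$. Then $b<j$, so the inequality is strict. Thus equality requires x or y to have type (0,0).

Let $\bar{\mathfrak g}$ be the vector space 𝔤 with the bracket that keeps only the component of [x,y] of height $w(x)+w(y)$. Let $\bar\omega(x,y)$ equal $\omega(x,y)$ if $w(x)+w(y)=0$, and 0 otherwise. These form the associated graded of the central extension defined by ω, with the centre in height 0. So $\bar{\mathfrak g}$ is a Lie algebra and $\bar\omega$ is an admissible cocycle.

By (7) and (8),
$$\bar{\mathfrak g}=\mathfrak s\ltimes\mathfrak a,\qquad\mathfrak s\cong\mathfrak g^{0,0},\qquad\mathfrak a=\bigoplus_{(i,j)\ne(0,0)}\mathfrak g^{i,j},$$
where 𝔞 is an abelian ideal and 𝔰 preserves each $\mathfrak g^{i,j}$. The form $\bar\omega$ pairs $\mathfrak g^{i,j}$ only with $\mathfrak g^{j,i}$. It agrees with ω on 𝔰.

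### Step 2. The radical has negative height

Let 𝔷 be the radical of $\bar\omega$ on 𝔞. It is graded by degree and by type. We claim that
$$\mathfrak z\subset\bigoplus_{i\ge1}\mathfrak g^{i,0},\qquad\mathfrak z\cong\bigoplus_{i\ge1}(\mathfrak r\cap\mathfrak n^i)/(\mathfrak r\cap\mathfrak n^{i+1})\ \text{ as graded }\mathfrak s\text{-modules}.\tag{9}$$

Let $x\in\mathfrak z$ have degree n and type (i,j). By (7), $\omega(x,\mathfrak n^j\cap\mathfrak p^i)=0$.

In the finite-dimensional space $\mathfrak n^j_{-n}$, the subspace $\mathfrak n^j_{-n}\cap\mathfrak p^i$ is the common kernel of the functionals $\omega(z,\cdot)$ with $z\in\mathfrak n^{i+1}_n$. So $\omega(x,\cdot)$ equals one of these functionals on that space. That is, $x-z\in(\mathfrak n^j)^\perp$ for some $z\in\mathfrak n^{i+1}$.

If $j\ge1$, this gives $x\in\mathfrak n^{i+1}+\mathfrak p^{j-1}$, so $x=0$. If $j=0$, then x is the (i,0)-component of $x-z\in\mathfrak r\cap\mathfrak n^i$.

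Conversely, an element of $\mathfrak r\cap\mathfrak n^i$ has the form $x+z$ with $x\in\mathfrak g^{i,0}$ and $z\in\mathfrak n^{i+1}$. Both $x+z$ and z are orthogonal to $\mathfrak g^{0,i}$, so $x\in\mathfrak z$. This proves (9).

Put $E=\mathfrak a/\mathfrak z$. It has a nondegenerate 𝔰-invariant form $\bar\omega$. We have $E_0=0$ and $\dim E_n=\dim E_{-n}=m_n$ for $n>0$.

For $x\in\mathfrak g^{0,0}$, the operator $\operatorname{ad}x$ on 𝔤 is block triangular with respect to types. Its diagonal blocks give the action of x on $\bar{\mathfrak g}$. By (9), formula (6) therefore becomes
$$\tau(x,y)=\frac12\sum_{j=1}^{p-1}\operatorname{tr}_{E_j}(\operatorname{ad}x\operatorname{ad}y).\tag{10}$$

### Step 3. The contracted module is simple

For a finite-dimensional space X with a finite increasing filtration F, put
$$|X|=\sum_a a\,\dim\operatorname{gr}_aX.$$
We use the same notation for spaces graded by height.

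**Lemma 4.1.** *Let X and Y be such filtered spaces, with a perfect pairing satisfying $\langle F_aX,F_bY\rangle=0$ for $a+b<0$. If $|X|+|Y|\le0$, then the induced pairings $\operatorname{gr}_aX\times\operatorname{gr}_{-a}Y\to\mathbb C$ are perfect.*

*Proof.* Take adapted bases $x_s$ and $y_s$, of heights $a_s$ and $b_s$. In a nonzero term $\prod_s\langle x_s,y_{\sigma(s)}\rangle$ of the Gram determinant, every $a_s+b_{\sigma(s)}$ is nonnegative. Their sum is $|X|+|Y|\le0$, so they all vanish. Hence the Gram determinant equals that of the graded pairing. ∎

Choose a basis of 𝔤 that is homogeneous for degree and type, and order it by nondecreasing degree. Let $F_aU$ be the span of the ordered monomials of total height at most a. By Step 1, reordering a monomial never increases its height. So $F_aU\cdot F_bU\subset F_{a+b}U$, and by PBW
$$\operatorname{gr}U=U_{\bar\omega}(\bar{\mathfrak g}).$$
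The functional ε kills $F_{-1}U$. On $\operatorname{gr}_0U$ it induces the corresponding functional $\bar\varepsilon$, which vanishes in all other heights.

Give $V=V(\mathfrak g,\omega)$ and $V'=V'(\mathfrak g,\omega)$ the quotient filtrations. These are finite in each degree, because $U(\mathfrak g_\pm)$ has finitely many ordered monomials in each degree. Also $\langle F_aV',F_bV\rangle=0$ for $a+b<0$. The modules gr V and gr V′ are generated by the classes of v and v′, and their induced pairing is given by $\bar\varepsilon$.

Identify E with a complement of 𝔷 in 𝔞 that is graded by degree and height. It acts on gr V with the Heisenberg relations $xy-yx=\bar\omega(x,y)$, and the degrees of gr V are bounded above.

The algebraic Stone–von Neumann theorem [K, Lemma 9.13] says that for such a module, multiplication is an isomorphism
$$S(E_-)\otimes W\to\operatorname{gr}V,$$
where W is the joint kernel of $E_+$. This isomorphism preserves degree and height.

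By PBW, $W\cong\operatorname{gr}V/E_-\operatorname{gr}V$ is spanned by the images of monomials in $\mathfrak z_-\oplus\mathfrak s_-$. So by (9), **all heights in W are at most 0.**

In the same way $\operatorname{gr}V'\cong W'\otimes S(E_+)$, and all heights in W′ are at most 0.

The spaces $E_+$ and $E_-$ are dual, with opposite degrees and opposite heights. Hence $S(E_-)_{-m}$ and $S(E_+)_m$ have the same dimension $\sigma_m$, and
$$|S(E_-)_{-m}|=-|S(E_+)_m|.$$
Since $\dim V_{-n}=\dim V'_n$ for all n, dividing Hilbert series gives $\dim W_{-n}=\dim W'_n$ for all n.

Now use $|X\otimes Y|=|X|\dim Y+|Y|\dim X$. The contributions of the symmetric algebras cancel, leaving
$$|V_{-n}|+|V'_n|=\sum_{m=0}^n\sigma_m\big(|W_{m-n}|+|W'_{n-m}|\big)\le0 .$$
By Lemma 4.1, the pairing between gr V′ and gr V is perfect. Therefore
$$\operatorname{gr}V\cong V(\bar{\mathfrak g},\bar\omega).\tag{11}$$

### Step 4. The simple module of the contraction

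Let $\mathcal F=S(E_-)$ be the Fock module of E. It is simple, and its endomorphisms are scalars.

Choose homogeneous bases $e_\alpha$ and $e^\alpha$ of E with $\bar\omega(e^\alpha,e_\beta)=\delta_{\alpha\beta}$. For $x\in\mathfrak s$ put
$$Q(x)=\tfrac12\sum_\alpha :\![x,e_\alpha]\,e^\alpha\!:\ ,$$
where normal ordering moves factors of positive degree to the right. The sum is finite on each vector of 𝓕, and $Q(x)1=0$ if $\deg x\ge0$.

By invariance of $\bar\omega$, for $z\in E$ we have
$$[Q(x),z]=\tfrac12\sum_\alpha\big(\bar\omega(e^\alpha,z)[x,e_\alpha]+\bar\omega([x,e_\alpha],z)e^\alpha\big)=[x,z].$$
Hence $\theta(x,y)=[Q(x),Q(y)]-Q([x,y])$ commutes with E, so it is a scalar. By the Jacobi identity, θ is a cocycle. It is admissible for degree reasons and because $Q(\mathfrak s_0)1=0$.

Let $x\in\mathfrak s_p$ and $y\in\mathfrak s_{-p}$ with $p>0$. Then
$$Q(y)1=\tfrac12\sum_{0<\deg e_\alpha<p}[y,e_\alpha]\,e^\alpha\,1 .$$
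In this range $[x,e^\alpha]$ has positive degree, so it kills 1. Using (10), we get
$$\theta(x,y)1=Q(x)Q(y)1=\tfrac12\sum_{0<\deg e_\alpha<p}\bar\omega\big([x,[y,e_\alpha]],e^\alpha\big)1=-\tau(x,y)1 .$$
Thus $\tau=-\theta$ is an admissible cocycle.

On $\mathcal F\otimes V(\mathfrak s,\omega+\tau)$, let 𝔞 act through E on the first factor, and let $x\in\mathfrak s$ act by $Q(x)\otimes1+1\otimes x$. The formulas above show that this is a $U_{\bar\omega}(\bar{\mathfrak g})$-module.

Every E-submodule has the form $\mathcal F\otimes Y$. It is 𝔰-stable only if Y is 𝔰-stable. So the module is simple. The vector $1\otimes v$ is killed by $\bar{\mathfrak g}_{\ge0}$, so the module is $V(\bar{\mathfrak g},\bar\omega)$. Together with (11), this proves Theorem C. ∎

## 5. Proof of Theorem B

The case 𝔪 = 0 is immediate from (1). Assume 𝔪 ≠ 0.

Suppose that $\lambda_p$ and $\lambda_{p'}$ both vanish on $\mathfrak m_0$, for distinct positive p and p′. Then so do h and c, and hence $\mathfrak m\subset J(h,c)=0$. This contradiction shows that p is unique if it exists.

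Take $\mathfrak g=\mathcal V(B)$ and $\mathfrak n=\mathcal V(\mathfrak m)$. Let $\varphi\in\mathfrak g^*$ be given by (h,c) on $\mathfrak g_0$ and by zero in other degrees. Put $\omega(x,y)=\varphi([x,y])$. This is an admissible cocycle, with
$$\omega(L_n(a),L_{-n}(b))=n\lambda_n(ab).$$
The map $x\mapsto x-\varphi(x)$ defines an isomorphism $U_\omega(\mathfrak g)\to U(\mathfrak g)$. It identifies $V(\mathfrak g,\omega)$ with $V(h,c)$, so Theorem C applies.

For $n\neq0$ we have
$$\mathfrak p_n=\{L_n(a):a\in B_n,\ \lambda_n(a\mathfrak m_{-n})=0\},\qquad\mathfrak r_n=\{L_n(a):a\in\mathfrak m_n,\ \lambda_n(aB_{-n})=0\}.$$
Thus $\mathfrak s_n\ne0$ exactly when $L_n(u)\in\mathfrak p$ for some unit $u\in B_n$. Such units exist exactly when $e\mid n$, and they satisfy $u\mathfrak m_{-n}=\mathfrak m_0$. So $\mathfrak s_n$ is one-dimensional for $n=\pm p$, and zero for all other $n\ne0$.

Let $n>0$ with $\mathfrak s_n=0$. Then every $a\in B_n$ with $\lambda_n(aB_{-n})=0$ lies in 𝔪. Hence $m_n=\rho_n$.

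**Case (i).** Here $\mathfrak s=\mathfrak s_0$, so $V(\mathfrak s,\omega+\tau)$ is one-dimensional. Theorem C gives the stated formula.

**Case (ii).** Let $n>0$ with $n\ne p$, and let $L_n(a)\in\mathfrak r_n$. Since $aB_{-n}\subset\mathfrak m_0$, both $\lambda_n$ and $\lambda_p$ vanish on $aB_{-n}$. So $a\in J(h,c)=0$. Thus $\mathfrak r_n=0$ and $m_n=\dim B_n$.

For $n=p$ we have $\mathfrak r_p=\mathfrak n_p$, so $m_p=0$.

Choose a unit $u\in B_p$. Then 𝔰 has a basis given by the images of
$$x=L_p(u),\qquad y=L_{-p}(u^{-1}),\qquad L_0,\qquad C.$$
For $0<j<p$ we have $\mathfrak s_j=\mathfrak r_j=0$, and $\operatorname{ad}x\operatorname{ad}y$ acts on $\mathfrak g_j$ by the scalar $-(p+j)(2p-j)$. By (6) and (2),
$$\kappa:=(\omega+\tau)(x,y)=p\lambda_p(1)-\frac12\sum_{j=1}^{p-1}(p+j)(2p-j)\dim B_j=(1-r)p^2 .$$

In $U_{\omega+\tau}(\mathfrak s)$ we have
$$xy-yx=2pL_0+\tfrac{p^3-p}{12}C+\kappa,\qquad L_0y-yL_0=py .$$
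The universal module generated by a vector v killed by x, $L_0$ and C has basis $y^sv$, $s\ge0$. For $s\ge1$,
$$x\,y^sv=s\big(\kappa+(s-1)p^2\big)y^{s-1}v=s(s-r)p^2\,y^{s-1}v .$$
If r is a positive integer, the simple quotient has basis $y^sv$ with $0\le s<r$. Otherwise the universal module is simple.

So $\operatorname{ch}V(\mathfrak s,\omega+\tau)$ is $(1-q^{rp})/(1-q^p)$ in the first case and $1/(1-q^p)$ in the second. Theorem C now gives (ii). ∎
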